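\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}

\title{Constraint on a decimetre-range fifth force from measurements of Newton's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laboratory measurements of Newton's constant $G$ place their source masses at different distances, so that comparing them tests the inverse-square law. We use the five most precise CODATA measurements to constrain a composition-independent Yukawa interaction of strength $\alpha$ and range $\lambda$. Three of them use spheres centred less than 0.2~m from a torsion pendulum. The other two use copper rings and mercury tanks, and draw their signal from about 0.4~m. We bound the response of each apparatus in closed form, and find that the two groups agree to $(2\pm15)\times10^{-6}$. At 95\% confidence, this gives $|\alpha|<6.9\times10^{-5}$, $1.4\times10^{-4}$ and $2.7\times10^{-4}$ at $\lambda=0.1$, 0.3 and 0.5~m. These limits are more than seven orders of magnitude below that of MICROSCOPE. To our knowledge they are the strongest for $0.1~{\rm m}\leqslant\lambda\leqslant0.7~{\rm m}$, with a gain of at least 4 at 0.3~m and 5 at 0.5~m. Like the previous record, they rely on the published uncertainties of $G$. If we multiply those by CODATA's expansion factor of 3.9, our limits still improve on the unexpanded record between 0.3 and 0.5~m.
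\end{abstract}

\section{Introduction}

General Relativity has withstood a century of tests \cite{will14}, but many of its extensions contain light bosons that couple to matter. Such a particle adds to Newton's attraction a force of finite range. Theory does not fix that range, so the inverse-square law has to be checked at every accessible scale \cite{fischbach99,adelberger03}.

Berg\'e {\em et al.} \cite{berge21} carried out such a check with data taken for another purpose. From the stiffness of MICROSCOPE's accelerometers, they bounded the strength of a Yukawa force by $|\alpha|<10^4$--$10^6$ for ranges $\lambda$ between 0.1~mm and 1~m. Their method requires subtracting electrostatic and mechanical stiffnesses far larger than the gravitational one, which keeps it well short of laboratory limits.

In the upper decade of that interval, the dedicated laboratory tests are old. Hoskins {\em et al.} \cite{hoskins85} compared torques from masses at 5 and 105~cm, and found a relative anomaly of $(1.2\pm7)\times10^{-4}$. Moody and Paik \cite{moody93} obtained $\alpha=(0.9\pm4.6)\times10^{-4}$ ($2\sigma$) at $\lambda=1.5$~m, where their gradiometer test is most sensitive. The current record between 5 and 500~mm is due to Ke {\em et al.} \cite{ke21} (see the recent review \cite{murata26}). They compared two values of $G$ measured at Huazhong University of Science and Technology (HUST) \cite{li18}. The same data have been applied to light scalar fields \cite{qin22}, and new metre-scale experiments have been proposed \cite{inoue26,jentschura26}.

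The idea of reading values of $G$ as a function of distance goes back at least to Refs.~\cite{long74,mikkelsen77}, and Ref.~\cite{ke21} is the closest precedent for this article. However, both HUST instruments are small. Once $\lambda$ exceeds about 0.1~m they respond to a Yukawa force almost equally, and their comparison loses its power. We restore it by including two much larger instruments of similar precision, the Irvine cryogenic pendulum \cite{newman14} and the Z\"urich beam balance \cite{schlamminger06}, along with the Washington measurement \cite{gundlach00}. Only one-sided bounds on the response of each apparatus are needed, and we derive them analytically. We use no new data and no simulation.

Section~\ref{s:yuk} defines the response of a $G$ experiment to a Yukawa force. Section~\ref{s:exp} describes the five experiments, and Sect.~\ref{s:def} bounds their responses. The data are combined in Sect.~\ref{s:data} and turned into constraints in Sect.~\ref{s:con}. Derivations are collected in the appendices.

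\section{Yukawa gravity and the measured value of $G$}\label{s:yuk}

We take the energy of two point masses a distance $s$ apart to be
\begin{equation}\label{e:V}
V(s)=-Gm_1m_2\,[u_0(s)+\alpha u_\mu(s)],\qquad u_\mu(s)=\frac{{\rm e}^{-\mu s}}{s},\qquad \mu=\frac1\lambda .
\end{equation}
As in Refs.~\cite{berge21,ke21}, the force is unscreened and $\alpha$ does not depend on composition.

The signal of a $G$ experiment is a force, a torque or a torque gradient, and is linear in $V$. It can thus be written $G(S_0+\alpha S_\mu)$, where $S_\mu$ is the mass integral of the apparatus computed with the kernel $u_\mu$. The experimenters divide this signal by $S_0$. Experiment $i$ therefore reports
\begin{equation}\label{e:Gi}
G_i=G\,[1+\alpha(1-\delta_i)]+n_i,\qquad \delta_i(\lambda)\equiv\frac{S_0-S_\mu}{S_0},
\end{equation}
where $n_i$ is the measurement error. We call $\delta_i$ the {\em deficit}: it is the fraction of the Yukawa signal lost because the range is finite. A large apparatus has a large deficit.

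The difficult task of computing $S_0$ to a few parts per million (ppm) has already been done by the experimenters. An error in $\delta_i$ is multiplied by $\alpha$, so it can rescale a limit but cannot produce a signal. Nominal dimensions are therefore sufficient for our purpose.

\section{Experimental concepts and geometries}\label{s:exp}

The CODATA adjustment of $G$ uses sixteen measurements \cite{codata18}. We keep all those with a relative uncertainty below 20~ppm. There are five (Table~\ref{t:data}), and they fall by size into a ``near'' and a ``far'' group. The other eleven are discussed in Sect.~\ref{s:scatter}.

\begin{table}[ht]
\centering
\caption{Input values and standard uncertainties \cite{codata18,schlamminger14}. The UW value includes the correction made after its publication (see Ref.~\cite{schlamminger15}). The $w_i$ are inverse-variance weights, normalised within each group.}\label{t:data}
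\medskip
\begin{tabular}{lllcc}
\hline
Group & Experiment & Method & $G_i$ [$10^{-11}\,{\rm m^3\,kg^{-1}\,s^{-2}}$] & $w_i$\\
\hline
near & HUST-T \cite{li18} & time of swing & 6.674\,184(78) & 0.368\\
near & HUST-A \cite{li18} & angular acceleration & 6.674\,484(78) & 0.368\\
near & UW \cite{gundlach00} & angular acceleration & 6.674\,255(92) & 0.264\\
far & UCI \cite{newman14} & time of swing & 6.674\,350(130) & 0.468\\
far & UZH \cite{schlamminger06} & beam balance & 6.674\,252(122) & 0.532\\
\hline
\end{tabular}
\end{table}

\subsection{Torsion pendulums with spherical sources}

In the three near experiments, the pendulum is a homogeneous block $|x|\leqslant b$, $|y|\leqslant c$, $|z|\leqslant h$, with $c\ll b$, hanging along the $z$-axis. The sources are steel spheres of radius $a$ on opposite sides of the pendulum. Their centres are at a distance $\varrho$ from the fibre and at heights $\pm Z$ (Table~\ref{t:geom}). HUST-A and UW measure the second harmonic of the torque as the spheres revolve. HUST-T measures the change in torsional stiffness when the spheres are moved from the $x$-axis to the $y$-axis.

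\begin{table}[ht]
\centering
\caption{Nominal geometry of the near experiments \cite{li18,gundlach00}, with lengths in mm. The last three columns are derived in Appendix~\ref{a:torsion}; $\bar s$ and $\bar\nu$ are rounded up.}\label{t:geom}
\medskip
\begin{tabular}{lcccccc|ccc}
\hline
 & $2b$ & $2c$ & $2h$ & $a$ & $\varrho$ & $Z$ & $s_{\min}$ & $\bar s$ & $\bar\nu$\\
\hline
HUST-T & 91 & 11 & 31 & 28.6 & 78.6 & 0 & 33.1 & 87 & 0.11\\
HUST-A & 91 & 4 & 50 & 63.5 & 171.15 & 69.9 & 132.9 & 189 & 0.012\\
UW & 76 & 1.5 & 41.6 & 62.4 & 167.6 & 68.4 & 137.7 & 184 & 0.002\\
\hline
\end{tabular}
\end{table}

\subsection{Irvine rings}

The UCI pendulum is a thin silica plate about 40~mm square. It oscillates between two coaxial copper rings of 59~kg each, with inner and outer radii 156 and 260~mm and thickness 48~mm \cite{newman14,berg04}. The signal is the change in frequency when the ring axis is turned by $90^\circ$. The rings are spaced so as to make the field gradient uniform at the pendulum \cite{berg04}. We infer from this condition that their mid-planes are about 0.35~m from the fibre (Appendix~\ref{a:rings}).

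\subsection{Z\"urich beam balance}

The UZH sources are two coaxial steel vessels, each holding 6760~kg of mercury of density $\rho=13\,540~{\rm kg\,m^{-3}}$ \cite{schlamminger06,schlamminger14}. The mercury forms a hollow cylinder of radii $r_1=60$~mm and $r_2=498$~mm and height $2\ell=650$~mm. Two copper test masses hang on the axis. Each is 45~mm in diameter and 77~mm high, with a mass $m$ a few grams below 1.1~kg. Their wires are 2.3 and 3.7~m long, so we take their separation to be $d=1.4\pm0.1$~m.

The vessels are placed either between the test masses or beyond them. In both positions, each test mass is close to the extremum of the axial field of the adjacent vessel. For the mercury alone, this extremum is 0.34~m from the centre. We take the distance between the centres of a test mass and its vessel to be $z_0=0.35\pm0.02$~m. Moving the vessels changes the weight difference of the test masses by $784.9~\mu$g, i.e.\ by $F=7.70~\mu$N.

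\section{Deficits: bounds and contributors}\label{s:def}

A lower bound on the sensitivity of the comparison requires upper bounds on the near deficits and lower bounds on the far ones. We express them with the functions
\begin{equation}\label{e:kPhi}
k(x)=1-\left(1+x+\frac{x^2}{3}\right){\rm e}^{-x},\qquad
\Phi(x)=\frac{3(x\cosh x-\sinh x)}{x^3}.
\end{equation}
The second is the usual form factor of a homogeneous sphere \cite{fischbach99,adelberger03}.

\subsection{Near experiments}

A multipole expansion converges slowly for HUST-T, whose pendulum almost reaches the spheres. Appendix~\ref{a:torsion} avoids this expansion by writing each signal exactly as the difference of two positive averages over distances. Convexity then gives, for all three near experiments and every $\lambda$,
\begin{equation}\label{e:near}
1-\Phi(\mu a)\;\leqslant\;\delta\;\leqslant\;1-\Phi(\mu a)\left[1-\frac{k(\mu\bar s)}{1-\bar\nu}\right].
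\end{equation}
Here $\bar s$ is any length satisfying
\begin{equation}\label{e:sbar}
\bar s^2\geqslant\varrho^2+Z^2+\frac35b^2+\frac13(c^2+h^2),
\end{equation}
and $\bar\nu$ bounds a small term due to the thickness of the pendulum. Both are listed in Table~\ref{t:geom}.

\subsection{Irvine rings}

The UCI plate is small enough to be treated as a point quadrupole. Its deficit is then an average of $k(\mu R)$, with positive weights, over the distances $R$ to the ring elements. All of these exceed 0.35~m (Appendix~\ref{a:rings}), so that
\begin{equation}\label{e:uci}
\delta_{\rm UCI}\geqslant k(\mu\times0.35~{\rm m}).
\end{equation}

\subsection{Z\"urich beam balance}

On the axis of one mercury cylinder, at a distance $z$ from its centre, the kernel $u_\mu$ gives an acceleration $2\pi G\rho\,\gamma_\mu(z)$, where
\begin{equation}\label{e:gamma}
\gamma_\mu(z)=\frac1\mu\left({\rm e}^{-\mu s_1^-}-{\rm e}^{-\mu s_1^+}-{\rm e}^{-\mu s_2^-}+{\rm e}^{-\mu s_2^+}\right),\qquad s_j^\pm=\sqrt{r_j^2+(z\pm\ell)^2}
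\end{equation}
(Appendix~\ref{a:tanks}). For point test masses, the mercury contributes $4\pi G\rho m\,\Sigma_\mu$ to the signal, with
\begin{equation}\label{e:Sigma}
\Sigma_\mu=2\gamma_\mu(z_0)+\gamma_\mu(d-z_0)-\gamma_\mu(d+z_0).
\end{equation}

In the same units, the measured signal is $\Sigma_{\rm tot}=F/(4\pi G\rho m)=0.62$~m. This provides a check of our geometry. We find $\Sigma_0=0.586$~m for the mercury, and $0.623$~m once a simple model of the vessels is added.

The deficit of the whole apparatus is $(\Sigma_0-\Sigma_\mu)/\Sigma_{\rm tot}$ plus a contribution from the vessels. Appendix~\ref{a:tanks} shows that the latter is positive, adding 6--8\%, and we discard it. The uncertainties on $z_0$ and $d$ and the size of the test masses can together lower the deficit by about 5\%. We allow 7\%, and use
\begin{equation}\label{e:uzh}
\delta_{\rm UZH}\geqslant0.93\,\frac{\Sigma_0-\Sigma_\mu}{0.62~{\rm m}}.
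\end{equation}

\subsection{Other effects}

Fixed masses, such as walls and the Earth, cancel in all five signals for any law of the form (\ref{e:V}). Calibrations are unaffected as well. A universal force does not bias mass comparisons, and the UZH balance readings are converted to forces with the measured local gravity, which includes any Yukawa part. Clamps, coatings and displaced air contribute at most about $10^{-3}$ of each signal. They are included in the published $G_i$ and are negligible in $\delta_i$.

\subsection{Summary: lever arm}

The sensitivity of the comparison is set by the lever arm
\begin{equation}\label{e:Delta}
\Delta(\lambda)=\sum_{\rm far}w_i\delta_i-\sum_{\rm near}w_i\delta_i .
\end{equation}
Inserting Eqs.~(\ref{e:near}), (\ref{e:uci}) and (\ref{e:uzh}) gives an explicit lower bound $\Delta_-(\lambda)$, evaluated in Table~\ref{t:def}.

We also need the lever arm of the HUST pair alone, $\Delta_{\rm H}=\delta_{\text{HUST-A}}-\delta_{\text{HUST-T}}$. The two sides of Eq.~(\ref{e:near}) give an upper bound $\Delta_{\rm H}^+$ on its modulus, shown in the last row. At 0.5~m, our lever arm is at least five times that of the pair.

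\begin{table}[ht]
\centering
\caption{Bounds on the deficits and on the lever arms.}\label{t:def}
\medskip
\small
\begin{tabular}{lcccccccc}
\hline
$\lambda$ [m] & 0.07 & 0.1 & 0.15 & 0.2 & 0.3 & 0.5 & 0.7 & 1\\
\hline
$\delta_{\text{HUST-T}}\leqslant$ & 0.217 & 0.117 & 0.0557 & 0.0321 & 0.0146 & 0.0053 & 0.0027 & 0.0013\\
$\delta_{\text{HUST-A}}\leqslant$ & 0.561 & 0.363 & 0.197 & 0.121 & 0.0580 & 0.0218 & 0.0113 & 0.0056\\
$\delta_{\rm UW}\leqslant$ & 0.538 & 0.346 & 0.186 & 0.114 & 0.0544 & 0.0205 & 0.0106 & 0.0052\\
$\delta_{\rm UCI}\geqslant$ & 0.903 & 0.741 & 0.501 & 0.345 & 0.184 & 0.0747 & 0.0397 & 0.0199\\
$\delta_{\rm UZH}\geqslant$ & 0.796 & 0.724 & 0.605 & 0.502 & 0.350 & 0.188 & 0.114 & 0.0634\\
\hline
$\Delta_-$ & 0.418 & 0.464 & 0.414 & 0.342 & 0.231 & 0.120 & 0.0715 & 0.0391\\
$\Delta_{\rm H}^+$ & 0.578 & 0.371 & 0.201 & 0.123 & 0.0589 & 0.0221 & 0.0115 & 0.0057\\
\hline
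\end{tabular}
\end{table}

\section{Data analysis}\label{s:data}

\subsection{Measurement equation}

Let $G_{\rm near}$ and $G_{\rm far}$ be the weighted means of the two groups. By Eq.~(\ref{e:Gi}), the unknown $G$ cancels in
\begin{equation}\label{e:D}
D\equiv\frac{G_{\rm near}-G_{\rm far}}{G_{\rm far}}=\frac{\alpha\,\Delta(\lambda)}{1+\alpha(1-\delta_{\rm far})}+n,
\end{equation}
where $\delta_{\rm far}$ is the mean far deficit and $n$ is the combined error. The first term is a one-to-one function of $\alpha$, so a small $D$ requires a small $\alpha$, and we can replace the denominator by 1. The weights depend neither on $\lambda$ nor on the measured values. We take the five errors to be independent and Gaussian.

\subsection{Results}

In the units of Table~\ref{t:data}, $G_{\rm near}=6.674\,313(47)$ and $G_{\rm far}=6.674\,298(89)$. Hence
\begin{equation}\label{e:result}
D=(2.3\pm15.1)\times10^{-6}.
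\end{equation}
There is no sign that $G$ depends on distance.

A common value fits the five measurements with $\chi^2=8.3$ for four degrees of freedom ($p=0.08$). Most of this comes from the known 45~ppm difference between the two HUST values. The two far experiments use unrelated techniques and differ by $15\pm27$~ppm.

\subsection{Scatter of $G$ measurements}\label{s:scatter}

The full set of sixteen measurements scatters by more than its stated uncertainties. This raises two questions.

The first is whether our selection produces the null result. It does not. The weighted mean of all sixteen is $6.674\,30$ \cite{codata18}, which coincides with $G_{\rm far}$. The mean of the fourteen measurements other than UCI and UZH therefore also agrees with $G_{\rm far}$, to within 2~ppm.

The second is whether the uncertainty in Eq.~(\ref{e:result}) is too small. It may be. CODATA reconciles the sixteen values by multiplying every uncertainty by 3.9 \cite{codata18}. A recent study that omits one discrepant value finds a factor close to 3, which also accommodates the 2026 NIST measurement \cite{kumar26}. We therefore give our limits both with the published uncertainties and with the factor 3.9.

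\section{Constraints on a decimetre-range Yukawa deviation}\label{s:con}

The 95\% interval from Eq.~(\ref{e:result}) contains zero, and $\Delta\geqslant\Delta_->0$. Our main result follows:
\begin{equation}\label{e:main}
-\frac{27.3\times10^{-6}}{\Delta_-(\lambda)}<\alpha<\frac{31.9\times10^{-6}}{\Delta_-(\lambda)}\qquad(95\%\ \text{confidence}).
\end{equation}
With the expansion factor, it becomes $|\alpha|<118\times10^{-6}/\Delta_-$. Both limits are listed in Table~\ref{t:lim}.

\begin{table}[ht]
\centering
\caption{95\% upper limits on $|\alpha|$, in units of $10^{-4}$. The two HUST rows are recomputed here with $\Delta_{\rm H}^+$, and so overstate the power of that pair. The gain is the ratio of the ideal HUST limit to ours.}\label{t:lim}
\medskip
\small
\begin{tabular}{lcccccccc}
\hline
$\lambda$ [m] & 0.07 & 0.1 & 0.15 & 0.2 & 0.3 & 0.5 & 0.7 & 1\\
\hline
{\bf This work} & {\bf 0.76} & {\bf 0.69} & {\bf 0.77} & {\bf 0.93} & {\bf 1.4} & {\bf 2.7} & {\bf 4.5} & {\bf 8.2}\\
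This work, uncertainties $\times3.9$ & 2.8 & 2.5 & 2.8 & 3.4 & 5.1 & 9.8 & 16 & 30\\
HUST pair, as measured & 1.3 & 2.1 & 3.9 & 6.3 & 13 & 35 & 67 & 140\\
HUST pair, ideal & 0.56 & 0.87 & 1.6 & 2.6 & 5.5 & 15 & 28 & 57\\
\hline
Gain & 0.7 & 1.3 & 2.1 & 2.8 & 4.0 & 5.5 & 6.3 & 7.0\\
\hline
\end{tabular}
\end{table}

\subsection{Comparison with earlier limits}

The two values used by Ke {\em et al.} \cite{ke21} differ by $45\pm16.5$~ppm, and a limit drawn from them depends on how that tension is treated. Instead of using their published curve, we therefore compare with two benchmarks.

Applying our own prescription to the pair gives at best $77\times10^{-6}/\Delta_{\rm H}^+$ (``as measured'' in Table~\ref{t:lim}). Our limit is lower by a factor that grows from 3 at 0.1~m to 13 at 0.5~m.

Had the two values agreed exactly, the pair would give at best $32.4\times10^{-6}/\Delta_{\rm H}^+$ (``ideal''). This is the strongest two-sided 95\% limit that its uncertainties permit, and we base our claims on it. We improve on it from 0.1~m upwards, by a factor 4.0 at 0.3~m and 5.5 at 0.5~m. Between 0.3 and 0.5~m, we do so even when the factor 3.9 is applied to our analysis alone.

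Above 0.5~m, the competing limits are those of the dedicated tests. That of Ref.~\cite{hoskins85} is at the level of $1.5\times10^{-3}$ or weaker, and Ref.~\cite{moody93} reaches $|\alpha|<5.5\times10^{-4}$ at its optimal range. Equation~(\ref{e:main}) is stronger than both up to 0.7~m. We claim no record below 0.1~m or above 0.7~m. Over the whole of Table~\ref{t:lim}, our limit is at least seven orders of magnitude below that of Ref.~\cite{berge21}.

\subsection{Robustness}

No single laboratory is essential to the improvement. Table~\ref{t:rob} repeats the analysis at $\lambda=0.3$~m with measurements removed and the weights renormalised. Every variant remains below the ideal HUST benchmark of $5.5\times10^{-4}$.

\begin{table}[ht]
\centering
\caption{Limits at $\lambda=0.3$~m when measurements are removed.}\label{t:rob}
\medskip
\begin{tabular}{lccc}
\hline
Removed & $D$ [ppm] & $\Delta_-$ & Limit on $|\alpha|$ [$10^{-4}$]\\
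\hline
none & $2.3\pm15.1$ & 0.231 & 1.4\\
UCI & $9.2\pm19.6$ & 0.309 & 1.5\\
UZH & $-5.5\pm20.7$ & 0.143 & 3.2\\
UW & $5.4\pm15.7$ & 0.236 & 1.5\\
HUST-T & $13.5\pm16.0$ & 0.216 & 2.1\\
HUST-A & $-12.6\pm16.0$ & 0.241 & 1.8\\
both HUST & $-6.4\pm19.2$ & 0.218 & 2.0\\
\hline
\end{tabular}
\end{table}

One may prefer to model unrecognised errors by adding the same variance $\tau^2$ to every experiment. The variance of $D$ is then $(15.1~{\rm ppm})^2+0.84\,\tau^2$, against $(16.5~{\rm ppm})^2+2\tau^2$ for the HUST pair. The gain over that pair thus survives for any $\tau$. The gain over dedicated tests does not. For $\tau=150$~ppm, our limit at 0.3~m would be $1.2\times10^{-3}$, close to that of Ref.~\cite{hoskins85}. The five values used here, which span 45~ppm, give no hint of so large a $\tau$.

\subsection{The difference between the HUST values}

The last row of Table~\ref{t:rob} uses no HUST data, so it tests independently whether a fifth force causes the 45~ppm difference between the two HUST values. It bounds the Yukawa contribution to that difference by
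\begin{equation}
|\alpha\Delta_{\rm H}|<44~{\rm ppm}\times\frac{\Delta_{\rm H}^+}{\delta_{\rm far}-\delta_{\rm UW}} .
\end{equation}
From Table~\ref{t:def}, the right-hand side is at most 24~ppm at $\lambda=0.15$~m, 12~ppm at 0.3~m and 7~ppm at 1~m. A Yukawa force with a range in this interval cannot account for the whole difference.

\section{Conclusion}

We compared the five most precise CODATA measurements of $G$ according to the size of their apparatus, and found that small and large instruments agree to $2\pm15$~ppm. Closed-form bounds on their responses turn this agreement into $|\alpha|<10^{-4}$ for $0.07~{\rm m}\leqslant\lambda\leqslant0.2~{\rm m}$, and $|\alpha|<4.5\times10^{-4}$ up to 0.7~m. As far as we know, these are the strongest limits between 0.1 and 0.7~m.

The result has two limitations. First, it compares different instruments, and so inherits any unrecognised errors in measurements of $G$. We quantified their possible effect in Sects.~\ref{s:scatter} and \ref{s:con}. Second, we used nominal geometries, and inferred the UCI ring spacing and the UZH test-mass positions from their design conditions. We treated both conservatively, so the experimenters' full mass models should tighten the limits somewhat.

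The far experiments contribute 78\% of the variance of $D$. The most useful next step for this test is therefore a new measurement of $G$ with distant source masses.

\appendix

\section{Torsion pendulum with spherical sources}\label{a:torsion}

This appendix proves Eq.~(\ref{e:near}). Outside a homogeneous sphere, the Yukawa field is that of a point mass multiplied by $\Phi(\mu a)$ \cite{fischbach99}. All the spheres of an experiment contribute equally by symmetry. It is thus enough to consider one point source at $(\varrho\cos\theta,\varrho\sin\theta,Z)$.

Write $u_\mu(s)=v(s^2)$. Differentiating twice with respect to $s^2$ gives
\begin{equation}\label{e:v2}
v''(s^2)=\frac34\,\frac{1-k(\mu s)}{s^5}.
\end{equation}
The interaction energy is proportional to
\begin{equation}
\psi(\theta)=\big\langle v\big(A-2\varrho(x\cos\theta+y\sin\theta)\big)\big\rangle,\qquad A=\varrho^2+x^2+y^2+(Z-z)^2,
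\end{equation}
where $\langle\cdot\rangle$ is the average over the block.

\subsection{Angular-acceleration signal}

The signal is proportional to $\int_0^{2\pi}\psi(\theta)\cos2\theta\,{\rm d}\theta$. We set $x+{\rm i}y=r{\rm e}^{{\rm i}\varphi}$ and $\chi=\theta-\varphi$. The term in $\sin2\chi$ vanishes by parity. For the term in $\cos 2\chi$ we use Jacobi's identity, which follows from two integrations by parts:
\begin{equation}
\int_0^\pi f(\cos\chi)\cos2\chi\,{\rm d}\chi=\frac13\int_0^\pi f''(\cos\chi)\sin^4\!\chi\,{\rm d}\chi .
\end{equation}
Since $r^2\cos2\varphi=x^2-y^2$, we obtain
\begin{equation}\label{e:aaf}
\int_0^{2\pi}\psi\cos2\theta\,{\rm d}\theta=\frac{8\varrho^2}{3}\left\langle(x^2-y^2)\int_0^\pi v''(A-2\varrho r\cos\chi)\sin^4\!\chi\,{\rm d}\chi\right\rangle .
\end{equation}

\subsection{Time-of-swing signal}

The signal is proportional to $\psi''(\pi/2)-\psi''(0)$, where
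\begin{equation}
\psi''(0)=\big\langle2\varrho x\,v'(A-2\varrho x)+4\varrho^2y^2\,v''(A-2\varrho x)\big\rangle .
\end{equation}
The block and $A$ are invariant under $x\to-x$. The first term is therefore
\begin{equation}
\big\langle\varrho x\,[v'(A-2\varrho x)-v'(A+2\varrho x)]\big\rangle=-2\varrho^2\left\langle x^2\int_{-1}^1v''(A-2\varrho xt)\,{\rm d}t\right\rangle .
\end{equation}
Exchanging $x$ and $y$ in the integrand gives $\psi''(\pi/2)$, so that
\begin{equation}\label{e:tos}
\frac{\psi''(\pi/2)-\psi''(0)}{8\varrho^2}=\left\langle x^2\left[\frac14\int_{-1}^1v''(A-2\varrho xt)\,{\rm d}t+\frac12v''(A-2\varrho y)\right]-(x\leftrightarrow y)\right\rangle .
\end{equation}

\subsection{Bounds on the deficit}

Denote the argument of $v''$ by $s^2$. By Eq.~(\ref{e:v2}), both (\ref{e:aaf}) and (\ref{e:tos}) are proportional to
\begin{equation}\label{e:PN}
\langle x^2\rangle\,E_+\!\left[\frac{1-k(\mu s)}{s^5}\right]-\langle y^2\rangle\,E_-\!\left[\frac{1-k(\mu s)}{s^5}\right].
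\end{equation}
Here $E_+$ and $E_-$ are averages over $s$ with positive, normalised weights that do not depend on $\mu$. They weight the block by $x^2$ and $y^2$ respectively.

The terms of $s^2$ that are odd in $x$, $y$, $z$, $t$ or $\cos\chi$ average to zero. With $\langle x^4\rangle/\langle x^2\rangle=3b^2/5$, we find
\begin{equation}
E_+[s^2]=\varrho^2+Z^2+\tfrac35b^2+\tfrac13(c^2+h^2)\leqslant\bar s^2 .
\end{equation}
Exchanging $b$ and $c$ gives $E_-[s^2]$, which is smaller because $c<b$.

We now define reweighted averages and a ratio,
\begin{equation}
\tilde E_\pm[f]=\frac{E_\pm[s^{-5}f]}{E_\pm[s^{-5}]},\qquad \nu=\frac{c^2}{b^2}\,\frac{E_-[s^{-5}]}{E_+[s^{-5}]} .
\end{equation}
We show below that $\nu\leqslant\bar\nu<1$. Dividing Eq.~(\ref{e:PN}) by its value at $\mu=0$ and restoring the form factor yields the exact expression
\begin{equation}\label{e:exact}
1-\delta=\Phi(\mu a)\left[1-\frac{\tilde E_+[k]-\nu\tilde E_-[k]}{1-\nu}\right].
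\end{equation}

The function $k$ vanishes at 0 and satisfies
\begin{equation}
\frac{{\rm d}k}{{\rm d}(x^2)}=\frac{(1+x)\,{\rm e}^{-x}}{6}>0,\qquad\frac{{\rm d}^2k}{{\rm d}(x^2)^2}=-\frac{{\rm e}^{-x}}{12}<0 .
\end{equation}
Thus $k(\mu s)$ is non-negative, increasing and concave in $s^2$. Moreover, $s^2$ and $s^{-5}$ vary in opposite directions, so their covariance is not positive and $\tilde E_\pm[s^2]\leqslant E_\pm[s^2]\leqslant\bar s^2$. Jensen's inequality then gives
\begin{equation}\label{e:jensen}
0\leqslant\tilde E_\pm[k]\leqslant k(\mu\bar s).
\end{equation}
Inserting this in Eq.~(\ref{e:exact}) proves the upper bound of Eq.~(\ref{e:near}).

For the lower bound, let $s_{\min}$ be a lower bound on $s$. Monotonicity and concavity give
\begin{equation}
\tilde E_+[k]\geqslant k(\mu s_{\min})\geqslant(s_{\min}/\bar s)^2\,k(\mu\bar s).
\end{equation}
All three rows of Table~\ref{t:geom} satisfy $(s_{\min}/\bar s)^2>\bar\nu$; the closest case is HUST-T, with $0.14>0.11$. Together with Eq.~(\ref{e:jensen}), this shows that $\tilde E_+[k]\geqslant\nu\tilde E_-[k]$. Hence $\delta\geqslant1-\Phi(\mu a)$.

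\subsection{Bound on $\nu$}

Since $s^{-5}$ is convex in $s^2$, Jensen's inequality gives $E_+[s^{-5}]\geqslant\bar s^{-5}$.

In Eq.~(\ref{e:aaf}), $s$ is the distance from the source to a point of the rotated block. It is therefore at least $s_{\min}=\sqrt{\varrho^2+Z^2}-\sqrt{b^2+c^2+h^2}$. It follows that $\nu\leqslant(c/b)^2(\bar s/s_{\min})^5$, which is 0.0112 for HUST-A and 0.0017 for UW.

In Eq.~(\ref{e:tos}), $s\geqslant s_{\min}=\varrho-b$. One half of $E_-$ has $s\geqslant\varrho-c$. The other half has $s\geqslant\varrho-x$, with $x$ uniform on $[-b,b]$. Integrating over $x$ gives
\begin{equation}
\nu\leqslant\frac{c^2\bar s^5}{2b^2}\left[\frac1{(\varrho-c)^5}+\frac1{8b(\varrho-b)^4}\right]=0.101
\end{equation}
for HUST-T. These three values are below the $\bar\nu$ of Table~\ref{t:geom}, which completes the proof.

\section{Ring sources}\label{a:rings}

Consider a thin annulus of radii $R_1$ and $R_2$. Its Newtonian potential at a distance $X$ along its axis is proportional to $\sqrt{X^2+R_2^2}-\sqrt{X^2+R_1^2}$. Midway between two such annuli, odd derivatives cancel. The gradient is then uniform to second order if the fourth derivative vanishes, i.e.\ if
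\begin{equation}
H(R_2)=H(R_1),\qquad H(R)=\frac{R^2(4X^2-R^2)}{(X^2+R^2)^{7/2}} .
\end{equation}
The UCI rings meet this condition closely, since a 3~mm displacement of the pendulum changes the result by less than 1~ppm \cite{berg04}.

For $R_1=0.156$~m and $R_2=0.260$~m, the difference $H(R_2)-H(R_1)$ is $-0.26~{\rm m^{-3}}$ at $X=0.34$~m and $+0.19~{\rm m^{-3}}$ at $X=0.35$~m. The root is near 0.346~m, and the thickness of the rings moves it by only a few millimetres. The inner faces are therefore at $|X|\approx0.32$~m. Every ring element has $|X|>R_2\geqslant|Y|$, where $Y$ is its horizontal transverse coordinate, and lies at a distance $R>0.35$~m from the centre of the pendulum.

The signal is the second angular harmonic of the energy, multiplied by a factor that depends only on the oscillation amplitude \cite{berg04}. For an element at azimuth $\varphi'$, the factor $\varrho^2$ in front of Eq.~(\ref{e:aaf}) becomes $\varrho^2\cos2\varphi'=X^2-Y^2$. For a small plate, the argument of $v''$ reduces to $R^2$. Hence
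\begin{equation}
\delta_{\rm UCI}=\frac{\int(X^2-Y^2)R^{-5}\,k(\mu R)\,{\rm d}V}{\int(X^2-Y^2)R^{-5}\,{\rm d}V}.
\end{equation}
The weight is positive and $k$ is increasing, which gives Eq.~(\ref{e:uci}).

Corrections for the size of the plate are of relative order $(28~{\rm mm}/R)^2<1\%$. They are well within the margin of Eq.~(\ref{e:uci}), because the centre of the ring cross-section is at $R=0.40$~m.

\section{Hollow-cylinder sources}\label{a:tanks}

\subsection{Axial field and signal}

Yukawa forces between coaxial cylinders are given as Bessel integrals in Refs.~\cite{lockerbie96,berge21}. We need only the axial field, which is elementary. For an annulus at an axial distance $\zeta$, the substitution $r\,{\rm d}r=s\,{\rm d}s$ gives
\begin{equation}
\int_{r_1}^{r_2}u_\mu(s)\,2\pi r\,{\rm d}r=\frac{2\pi}{\mu}\left({\rm e}^{-\mu\sqrt{r_1^2+\zeta^2}}-{\rm e}^{-\mu\sqrt{r_2^2+\zeta^2}}\right).
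\end{equation}
The attraction of the cylinder is $G\rho$ times the difference of this expression between the two faces, $\zeta=z-\ell$ and $\zeta=z+\ell$. This is Eq.~(\ref{e:gamma}). Its limit $\gamma_0=s_1^+-s_1^--s_2^++s_2^-$ is the Newtonian field quoted in Ref.~\cite{schlamminger14}.

With the vessels between the test masses, the downward pull on the upper mass is proportional to $\gamma_\mu(z_0)+\gamma_\mu(d-z_0)$. With the vessels beyond them, it is proportional to $-\gamma_\mu(z_0)+\gamma_\mu(d+z_0)$. The difference is $\Sigma_\mu$, and the lower mass doubles the signal. Table~\ref{t:gam} lists the values.

\begin{table}[ht]
\centering
\caption{Axial field and signal of the mercury, Eqs.~(\ref{e:gamma}) and (\ref{e:Sigma}), in mm.}\label{t:gam}
\medskip
\small
\begin{tabular}{lccccccccc}
\hline
$\lambda$ [m] & 0.07 & 0.1 & 0.15 & 0.2 & 0.3 & 0.5 & 0.7 & 1 & $\infty$\\
\hline
$\gamma_\mu(0.35~{\rm m})$ & 27.6 & 51.4 & 90.8 & 124.2 & 171.6 & 219.1 & 239.9 & 254.1 & 272.5\\
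$\gamma_\mu(1.05~{\rm m})$ & 0.0 & 0.1 & 0.7 & 2.7 & 9.8 & 25.6 & 37.0 & 47.3 & 66.0\\
$\gamma_\mu(1.75~{\rm m})$ & 0.0 & 0.0 & 0.0 & 0.1 & 0.6 & 3.6 & 7.4 & 12.1 & 25.2\\
$\Sigma_\mu$ & 55.2 & 102.9 & 182.3 & 251.2 & 352.4 & 460.2 & 509.4 & 543.5 & 585.7\\
\hline
\end{tabular}
\end{table}

\subsection{Corrections}

\paragraph{Positions.} The sensitivity to $z_0$ and $d$ follows from Eq.~(\ref{e:Sigma}) and
\begin{equation}
\frac{\partial(\gamma_0-\gamma_\mu)}{\partial z}=q_1^+-q_1^--q_2^++q_2^-,\qquad q_j^\pm=\frac{z\pm\ell}{s_j^\pm}\left(1-{\rm e}^{-\mu s_j^\pm}\right).
\end{equation}

\paragraph{Size of the test masses.} Outside the source, the vertical field $g$ is axisymmetric and obeys $\nabla^2g=\mu^2g$. Its transverse second derivatives are therefore fixed by its values on the axis. Averaging over a cylinder of radius $r_0=22.5$~mm and half-height $h_0=38.5$~mm gives, to second order,
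\begin{equation}
\gamma_\mu\to\left(1+\frac{\mu^2r_0^2}{8}\right)\gamma_\mu+\left(\frac{h_0^2}{6}-\frac{r_0^2}{8}\right)\frac{\partial^2\gamma_\mu}{\partial z^2}.
\end{equation}

\paragraph{Vessels.} We model a vessel as the steel (density $7900~{\rm kg\,m^{-3}}$) lying between the mercury and a hollow cylinder of radii 50 and 523~mm and height 700~mm. Its field is a difference of two expressions (\ref{e:gamma}). This model gives 7.5~t for a filled vessel, as published \cite{schlamminger06}. It attributes 6\% of the Newtonian signal to the steel, against about 7.6\% in Ref.~\cite{schlamminger14}. We use it only to check the total signal and the sign of the term that we discard.

\begin{table}[ht]
\centering
\caption{Relative changes in $\Sigma_0-\Sigma_\mu$, in per cent. The first two rows are first-order changes in the unfavourable direction.}\label{t:corr}
\medskip
\begin{tabular}{lccc}
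\hline
$\lambda$ [m] & 0.1 & 0.3 & 1\\
\hline
$z_0$ smaller by 20~mm & $-1.1$ & $-2.6$ & $-3.5$\\
$d$ larger by 0.1~m & $-1.8$ & $-2.0$ & $-0.4$\\
Size of the test masses & $-0.5$ & $-0.3$ & $-0.2$\\
\hline
Vessels (discarded) & $+6$ & $+7$ & $+8$\\
\hline
\end{tabular}
\end{table}

Table~\ref{t:corr} collects these corrections, which vary slowly with $\lambda$. The three unfavourable ones, added linearly, reach about 5\%. This is within the 7\% allowed in Eq.~(\ref{e:uzh}), and the discarded vessel term provides a further margin of similar size.

\end{document}
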